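\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rt}{rt}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\mathsf T}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Polynomial Improvements of the Cubic Reset Bound\\
       for Automata with Few Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that synchronizing automata in which some letter has boundedly many
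cycles have reset words of length $O(n^{3-\varepsilon})$, where $n$ is the
number of states.  More precisely, if the functional digraph of a letter has
at most $k$ cycles, of total length $m$, then there is a reset word of length
\[
  O_k\bigl(n\,m^{2-1/k^k}\log^3 n\bigr).
\]
The other letters are arbitrary, and so is their number.  For two-cluster
automata this gives $O(n^{11/4}\log^3n)$.

We also treat automata in which $d$ letters generate a transitive permutation
group $G$, again with no condition on the other letters.  Their reset
threshold is
\[
  O\bigl(n^2\sqrt{d\log\abs G}\,\log^{3/2}n\bigr)
  =O\bigl(\sqrt d\,n^{5/2}\log^2n\bigr).
\]
The first proof combines stationary weights with a doubling argument.  The
second uses a Gaussian Steiner point to mix faster than a random walk.
Neither bound is quadratic, and the \v{C}ern\'y conjecture is not settled here
for either class.
\end{abstract}

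\section{Introduction}\label{sec:introduction}

A complete deterministic finite automaton $A$ is \emph{synchronizing} when a
single word sends all of its states to the same state.  The length of a
shortest such word is the \emph{reset threshold} $\rt(A)$.
\v{C}ern\'y~\cite{Cerny} found $n$-state automata with reset threshold
$(n-1)^2$, and the conjecture named after him says that this is the maximum.
The general upper bounds in the literature are cubic.  The bound $(n^3-n)/6$
is due to Pin and Frankl~\cite{Pin,Frankl}.  Its leading coefficient was
lowered by Szyku\l a~\cite{Szykula}, by Shitov~\cite{Shitov}, and in several
recent preprints; Wang and Dong~\cite{WangDong} bring it below $0.111$ and
describe the intervening steps.  Volkov~\cite{Volkov} maintains a list of the
classes for which quadratic bounds are known.

The \emph{clusters} of a letter are the connected components of its functional
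digraph.  Each cluster contains one cycle.  The case of a letter with a single
cluster is now settled.  Dubuc~\cite{Dubuc} proved the conjecture when that
letter is a cyclic permutation.  B\'eal, Berlinkov, and Perrin~\cite{BBP}
obtained a quadratic bound for all one-cluster automata, and
Zhu~\cite{ZhuCluster} recently proved the conjecture for this class.  These
arguments start from one fact: a random power of the letter sends every state
to a uniformly distributed state of the cycle.  The present paper asks what
survives when no letter has this property.

The first case to consider is a letter with several cycles, of total length
$m$.  Results of Berlinkov and Szyku\l a~\cite{BS} give $\rt(A)=O(nm^3)$, and a
quadratic bound when the cycles other than a longest one have bounded total
length.  For a letter with two long cycles we know of no earlier bound with
exponent below $3$.  We prove such a bound for every fixed number $k$ of
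cycles:
\[
  \rt(A)=O_k\bigl(n\,m^{2-1/k^k}\log^3n\bigr).
\]

The second case is a set of permutation letters that are transitive only
jointly.  This is the setting of the theory of synchronizing permutation
groups~\cite{ACS}.  Zhu~\cite{ZhuTransitive} proved a quadratic bound under the
additional assumption that every letter has rank at least $n-1$.  For regular
group actions, see Rystsov~\cite{Rystsov} and Su~\cite{Su}.  We impose no
condition on the ranks or on the group, and obtain $O(n^{5/2}\log^2n)$ whenever
boundedly many permutation letters act transitively.

Two different obstacles have to be overcome.  With several cycles, cardinality
must be replaced by a stationary weight.  Such weights go back to
Friedman~\cite{Friedman}.  Their use for extending subsets follows
Kari~\cite{Kari}, Steinberg~\cite{Steinberg}, and Berlinkov and
Szyku\l a~\cite{BS}, who also bound the number of extensions by the number of
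distinct weights.  That number can be of order $m^k$, so counting alone gives
nothing.  It does not even suffice to stop at a small weight, because a set of
small weight may contain most of a light cycle.  We show that a random
preimage of such a set soon has few elements.  Consequently, whenever the best
weight among sets with few elements stalls, the excess of the overall best
weight over it doubles at regular intervals.  This cannot continue for long.

With several permutation letters, cardinality is the right weight, but the
standard bound on the mixing time of a random walk is quadratic, which leads
to a cubic reset bound.  We choose instead the group element that maximizes a
random linear functional minus a multiple of the word length.  The resulting
average is a Gaussian form of the Steiner point.  The idea that this point
moves slowly is borrowed from work on convex body chasing by Bubeck, Klartag,
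Lee, Li, and Sellke~\cite{BKLLS} and by Sellke~\cite{Sellke}.

Section~\ref{sec:preliminaries} fixes notation, states the results, and
introduces a running example.  Section~\ref{sec:blocks} constructs the
stationary weights, and Section~\ref{sec:doubling} contains the doubling
argument.  Section~\ref{sec:reset} assembles the reset word.
Section~\ref{sec:gaussian} treats transitive permutation letters and is
independent of Sections~\ref{sec:blocks}--\ref{sec:reset}.
Section~\ref{sec:remarks} locates the losses in the two proofs, and
Section~\ref{sec:sharpness} shows that the averaging estimate is nearly sharp
in two extreme cases.  The proofs use no theorem on automata from the
literature.

\section{Automata, matrices, and the main results}\label{sec:preliminaries}

Let $A=\langle Q,\Sigma,\delta\rangle$ be a complete deterministic finite
automaton and put $n=\abs Q$.  Words act on the right.  For $S\subseteq Q$ and
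$w\in\Sigma^*$, write
\[
  S\cdot w=\{q\cdot w:q\in S\},\qquad
  Sw^{-1}=\{q\in Q:q\cdot w\in S\}.
\]
The word $w$ \emph{merges} $S$ if $\abs{S\cdot w}\le1$, and it is a
\emph{reset word} if it merges $Q$.  The automaton is \emph{strongly
connected} if any state can be sent to any other; a word of length at most
$n-1$ then suffices.

Let $P_w$ be the matrix whose $(p,q)$ entry is $1$ if $p\cdot w=q$ and $0$
otherwise.  Let $[S]$ be the characteristic row of $S$, and let $\one$ be the
all-one column.  Then
\[
  P_{uv}=P_uP_v,\qquad P_w[S]^\tr=[Sw^{-1}]^\tr,\qquad P_w\one=\one.
\]
All vectors are real, $\norm{\cdot}$ is the Euclidean norm, and $\log$ is the
natural logarithm.  Constants implied by $O_k$ depend only on $k$.

We use the standard ascending-chain argument in the following form.

\begin{lemma}[Ascending chain]\label{lem:chain}
Let $\Gamma\subseteq\Sigma$ and let $x$ be a row vector.  The rows $xP_w$ with
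$w\in\Gamma^*$ are spanned by those with $\abs w\le n-1$.  The same holds for
the columns $P_wx^\tr$.
\end{lemma}

\begin{proof}
Assume $x\ne0$.  The spans obtained from words of length at most $j$ increase
with $j$ and start in dimension one.  If two consecutive spans coincide, that
span is invariant under all letters of $\Gamma$.  Hence the chain is constant
from $j=n-1$ onward.
\end{proof}

\begin{definition}\label{def:clusters}
The \emph{clusters} of a letter $a$ are the weakly connected components of the
digraph with edges $q\to q\cdot a$.  If there are $k$ clusters, let
$C_1,\ldots,C_k$ be the vertex sets of their cycles, and put
\[
  C=C_1\cup\cdots\cup C_k,\qquad m_i=\abs{C_i},\qquad m=\abs C.
\]
The elements of $C$ are the \emph{cycle states}.  The \emph{level} $\ell$ is
the least integer $j\ge0$ with $Q\cdot a^j=C$; it satisfies $\ell\le n-m$.
\end{definition}

\begin{theorem}[Few clusters]\label{thm:clusters}
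For every $k\ge1$ there is a constant $c_k$ with the following property.  Let
$A$ be a synchronizing automaton with $n\ge2$ states, and suppose that some
letter has at most $k$ clusters and exactly $m$ cycle states.  Then
\[
  \rt(A)\le c_k\,n\,m^{2-1/k^k}\log^3n\le c_k\,n^{3-1/k^k}\log^3n.
\]
\end{theorem}

When $m$ is not too large, the first bound is $o(n^2)$.  This gives the next
statement at once.

\begin{corollary}\label{cor:cerny}
Fix $k\ge1$ and $\theta<1/(2-k^{-k})$.  For all sufficiently large $n$, the
\v{C}ern\'y conjecture holds for $n$-state automata having a letter with at
most $k$ clusters and at most $n^\theta$ cycle states.  For $k=2$, every
$\theta<4/7$ is allowed.
\end{corollary}

\begin{theorem}[Transitive permutation letters]\label{thm:transitive}
Let $A$ be a synchronizing automaton with $n\ge2$ states.  Suppose that $d$ of
its letters act as permutations and generate a transitive group $G$.  Then,
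with absolute implied constants,
\[
  \rt(A)=O\bigl(n^2\sqrt{d\log\abs G}\,\log^{3/2}n\bigr)
        =O\bigl(\sqrt d\,n^{5/2}\log^2n\bigr).
\]
\end{theorem}

\begin{example}[Running example]\label{ex:running}
Let $Q=\{0,1,2,3,4\}$ and define two letters by
\[
\begin{array}{c|ccccc}
q        &0&1&2&3&4\\ \hline
q\cdot a &1&2&0&4&3\\
q\cdot f &3&1&2&1&2
\end{array}
\]
The letter $a$ has the cycles $C_1=\{0,1,2\}$ and $C_2=\{3,4\}$, so $k=2$,
$m=5$, and $\ell=0$.  The automaton is strongly connected, and
$f^2afa^2f$ resets it to $1$.  The example serves only as an illustration.
\end{example}

\section{Random blocks and stationary weights}\label{sec:blocks}

This section builds a random word under which a suitable weight on subsets of
$C$ is preserved on average, but not always.  Throughout
Sections~\ref{sec:blocks} and~\ref{sec:doubling}, the automaton is
synchronizing and strongly connected, the letter $a$ has exactly $k$ clusters,
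and $m\ge2$.

The order of $a$ on $C$ can be much larger than $n$.  Nevertheless, short
powers suffice to average over all the cycles.

\begin{lemma}[Averaging over the cycles]\label{lem:averaging}
There is a random integer $J$ with $\ell\le J\le n-1$ and $\Pr(J=\ell)>0$ such
that, for each $q\in Q$, the state $q\cdot a^J$ is uniformly distributed on the
cycle in the cluster of $q$.
\end{lemma}

\begin{proof}
Put $J=\ell+J_1+\cdots+J_k$, where the $J_i$ are independent and $J_i$ is
uniform on $\{0,\ldots,m_i-1\}$.  Then $J\le\ell+m-k\le n-1$, and $J$ is
uniform modulo each $m_i$.
\end{proof}

We choose two lists of words of length at most $n-1$.  The first has $k^2$
entries: for every ordered pair $(i,j)$, a word sending some state of $C_i$
into $C_j$.  For the second, let $Y$ be the $k\times n$ matrix with rows
$[C_1],\ldots,[C_k]$.  Choose $kn$ words $u$, with repetitions if necessary,
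whose matrices $YP_u$ span all the matrices $YP_w$ with $\abs w\le n-1$.

Select one of the two lists with equal probability, and then a uniformly
random entry $u$ of it, independently of $J$.  The word
\[
  b=ua^J
\]
is the \emph{random block}, and its possible values are \emph{blocks}.  A block
has length less than $2n$ and maps $Q$ into $C$.

For $K\subseteq C$ and a product of blocks $w$, put $K^w=Kw^{-1}\cap C$.  Since
blocks map $C$ into $C$, we have $(K^w)^b=K^{bw}$.  The \emph{density column}
of $K$ is
\[
  x(K)=\bigl(\abs{K\cap C_i}/m_i\bigr)_{1\le i\le k}.
\]
Let $M_{ij}$ be the probability that $q\cdot b\in C_j$ when $q$ is uniform on
$C_i$ and independent of $b$.  The matrix $M$ is stochastic.  The first list
and Lemma~\ref{lem:averaging} give, respectively,
\begin{equation}\label{eq:chain}
  M_{ij}\ge\frac1{2k^2m},\qquad \E\,x(K^b)=Mx(K).
\end{equation}
Let $\omega$ be the unique stationary probability row of $M$; its entries are
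positive.  Define the \emph{weight} of $K\subseteq C$ by
\[
  \pi(K)=\omega\,x(K).
\]
Then $\pi(C)=1$, and \eqref{eq:chain} gives
\begin{equation}\label{eq:martingale}
  \E\,\pi(K^b)=\pi(K).
\end{equation}

The doubling argument will need a lower bound, however weak, on the difference
of two distinct weights.

\begin{lemma}[Common denominator]\label{lem:denominator}
There is a positive integer $\Lambda$ with $\log\Lambda=O_k(\log n)$ such that
every weight is an integer multiple of $1/\Lambda$.
\end{lemma}

\begin{proof}
The cycle containing $q\cdot ua^J$ does not depend on $J$, and the probability
of each list entry is a multiple of $1/(2k^2n)$.  Hence $NM$ is an integer
matrix for $N=2k^2n\,m_1\cdots m_k$.  The row $\omega$ is the unique solution
of $\omega N(I-M)=0$ and $\sum_i\omega_i=1$.  The coefficients of this system
are integers of absolute value at most $N$.  By Cramer's rule, the $\omega_i$
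have a common denominator at most $k!\,N^k$.  Multiply it by $m_1\cdots m_k$ to
obtain $\Lambda$.
\end{proof}

Let $\mathcal K_t$ be the family of sets $\{q\}^w$, where $q\in C$ and $w$ is a
product of at most $t$ blocks.  Each member is merged by its word $w$.  Put
\[
  W_t=\max\{\pi(K):K\in\mathcal K_t\}.
\]
The next lemma is the usual extension step, in weighted form.

\begin{lemma}[Strict growth]\label{lem:growth}
If $W_t<1$, then $W_{t+1}\ge W_t+1/\Lambda$.  In particular, some product of
blocks merges $C$.
\end{lemma}

\begin{proof}
Choose $K\in\mathcal K_t$ of weight $W_t$, so that $0<\pi(K)<1$.  By
\eqref{eq:martingale} and Lemma~\ref{lem:denominator}, it is enough to find a
block $b$ with $\pi(K^b)\ne\pi(K)$.  Suppose that there is none, and put
\[
  p=\sum_{i=1}^k\frac{\omega_i}{m_i}[C_i],\qquad
  \gamma=P_{a^\ell}[K]^\tr-\pi(K)\one.
\]
For each $u$ in the second list, $ua^\ell$ is a block, so $pP_u\gamma=0$.  The
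row $p$ is a linear combination of the rows of $Y$.  The choice of the list
therefore gives $pP_w\gamma=0$ for $\abs w\le n-1$, and Lemma~\ref{lem:chain}
extends this to all words $w$.  If $w$ is a reset word, then $pP_w$ is a
standard basis row.  But every entry of $\gamma$ equals $1-\pi(K)$ or
$-\pi(K)$ and is nonzero, a contradiction.
\end{proof}

The last few states will be merged in pairs.  To keep the dependence on $m$,
we need an estimate that improves on $\binom n2$ when $m$ is small.

\begin{lemma}[Merging two cycle states]\label{lem:pairs}
Any two states of $C$ are merged by a word of length at most $3kmn$.
\end{lemma}

\begin{proof}
Let $\mathcal E_t$ be the set of two-element subsets of $C$ that are merged by
a word of length at most $t$.  Suppose $\mathcal E_{t+2n}=\mathcal E_t$.  Then
every block sends a pair outside $\mathcal E_t$ to a pair of distinct states
outside $\mathcal E_t$.  Since a product of blocks merges $C$, there is no such
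pair.  Thus $\mathcal E_{t+2n}\ne\mathcal E_t$ unless $\mathcal E_t$ contains
all pairs.

The letter $a$ permutes the pairs, with at most
$\sum_{i,j}\gcd(m_i,m_j)\le km$ orbits.  Suppose that a union $U$ of some, but
not all, orbits lies in $\mathcal E_t$.  By the preceding paragraph,
$\mathcal E_{t+2n}$ meets an orbit $O$ outside $U$.  Prepending powers of $a$
shows that $U\cup O\subseteq\mathcal E_{t+2n+\abs O}$.  Starting with
$U=\varnothing$ and $t=0$, we obtain all pairs by time
$2n\cdot km+\binom m2\le3kmn$.
\end{proof}

\paragraph{The running example: weights.}
Here $J$ takes the values $0,1,2,3$ with probabilities
$\frac16,\frac13,\frac13,\frac16$.  To keep the numbers small, use $u=f$ in
place of the two lists.  Then
\[
  M=\begin{pmatrix}2/3&1/3\\1&0\end{pmatrix},\qquad
  \omega=(3/4,\,1/4).
\]
A state of $C_1$ has weight $1/4$, and a state of $C_2$ has weight $1/8$.  For
$K=\{1\}$, the set $K^b$ is $\{1,3\}$, $\varnothing$, or $\{2,4\}$, each with
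probability $1/3$.  The weights $3/8$, $0$, and $3/8$ have mean $\pi(K)$.

\section{Light cycles and excess doubling}\label{sec:doubling}

The increments in Lemma~\ref{lem:growth} are far too small to be used directly.
We now show that $m$ blocks, up to logarithmic factors, produce a set whose
weight is polynomially larger than $1/m$.

Number the cycles so that $\omega_1\ge\cdots\ge\omega_k$, and put
$\omega_{k+1}=0$.  Note that $\omega_1\ge1/k$.  Fix an index $1\le j\le k$ and a
real number $1\le R\le m$.  The cycles $C_i$ with $i>j$ are regarded as light.
Call $K\subseteq C$ \emph{small} if
\[
  \abs K\le4R/\omega_j,
\]
and put
\begin{equation}\label{eq:D}
  D=\bigl(1+\lfloor4k^4m\,\omega_{j+1}\rfloor\bigr)\lceil\log_2m\rceil.
\end{equation}

By \eqref{eq:chain}, every cycle is entered at a definite rate.  A cycle can
therefore be light only if it is left quickly.  The following lemma makes this
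quantitative.

\begin{lemma}[Leaving the light cycles]\label{lem:drain}
Let $K\subseteq C$ satisfy $\pi(K)\le R/m$, and let $w$ be a product of $D$
independent random blocks.  Then $K^w$ is small with probability at least
$1/2$.
\end{lemma}

\begin{proof}
Consider the Markov chain on $\{1,\ldots,k\}$ with matrix $M$.  Let $h_i$ be
the expected time to reach $\{1,\ldots,j\}$ from $i$.  Then $h_i=0$ for
$i\le j$, and $h_i=1+(Mh)_i$ for $i>j$.  The identity $\omega(h-Mh)=0$ becomes
\begin{equation}\label{eq:kac}
  \sum_{i>j}\omega_i=\sum_{i\le j}\omega_i(Mh)_i.
\end{equation}
The left side is at most $k\omega_{j+1}$.  For each $r$, the right side is at
least $\omega_1M_{1r}h_r\ge h_r/(2k^3m)$.  Hence
\[
  \max_r h_r\le2k^4m\,\omega_{j+1}.
\]
By Markov's inequality, from any starting point the chain reaches
$\{1,\ldots,j\}$ within $1+\lfloor4k^4m\,\omega_{j+1}\rfloor$ steps with
probability at least $1/2$.  The probability that it has not done so after $D$
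steps is therefore at most $1/m$.

Put $x=x(K)$.  For every $s\ge0$, the column $M^sx$ is nonnegative and
$\omega M^sx=\pi(K)$.  Thus $(M^sx)_i\le R/(m\omega_j)$ whenever $i\le j$.  The
entries of $x$ are at most $1$.  Conditioning on the time and place of the
first visit to $\{1,\ldots,j\}$ now gives
\[
  (M^Dx)_i\le\frac1m+\frac R{m\omega_j}\le\frac{2R}{m\omega_j}
  \qquad(1\le i\le k).
\]
By \eqref{eq:chain}, we have
$\E\abs{K^w}=\sum_im_i(M^Dx)_i\le2R/\omega_j$.  Markov's inequality finishes
the proof.
\end{proof}

\paragraph{The running example: the flow identity.}
For $j=1$ we have $h_2=1$, since $f$ sends both states of $C_2$ into $C_1$.
Identity \eqref{eq:kac} reads $\frac14=\frac34\cdot\frac13$.

\medskip
Let $V_t$ be the largest weight of a small member of $\mathcal K_t$.
Singletons are small, so $V_t$ is defined.  It is nondecreasing, and
$V_t\le W_t$.  The next lemma transfers strict growth from $W_t$ to $V_t$,
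which has far fewer possible values.

\begin{lemma}[Excess doubling]\label{lem:doubling}
Put $g=\lceil\log_2\Lambda\rceil$ and $H=1+gD$.  If $W_{t+H}<R/m$, then
$V_{t+H}>V_t$.
\end{lemma}

\begin{proof}
Suppose $W_s<R/m$.  Choose $K\in\mathcal K_s$ of weight $W_s$, and let $w$ be
as in Lemma~\ref{lem:drain}.  The set $K^w$ belongs to $\mathcal K_{s+D}$, and
its mean weight is $W_s$ by \eqref{eq:martingale}.  Its weight never exceeds
$W_{s+D}$, and is at most $V_{s+D}$ with probability at least $1/2$.  Therefore
\begin{equation}\label{eq:midpoint}
  W_s\le\tfrac12\bigl(V_{s+D}+W_{s+D}\bigr).
\end{equation}

Assume now that $V_s$ has the same value $V$ for all $t\le s\le t+H$.  Since
$W_t<R/m\le1$, Lemma~\ref{lem:growth} gives $W_{t+1}-V\ge1/\Lambda$.  For
$t\le s\le t+H-D$, inequality \eqref{eq:midpoint} says that
\[
  W_{s+D}-V\ge2(W_s-V).
\]
Applying this $g$ times yields $W_{t+H}-V\ge2^g/\Lambda\ge1$.  This contradicts
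$W_{t+H}<1$.
\end{proof}

Counting the values of $V_t$ gives a time bound for each choice of $j$.

\begin{proposition}[Time to reach a given weight]\label{prop:time}
For all $1\le j\le k$ and $1\le R\le m$, we have $W_T\ge R/m$ for some
\[
  T=O_k\bigl(R^k\,\omega_j^{1-k}\,(1+m\,\omega_{j+1})\log^2n\bigr).
\]
\end{proposition}

\begin{proof}
The weight of $K$ is determined by the integers $\abs{K\cap C_i}$.  If $K$ is
small and $\pi(K)<R/m$, then $\abs{K\cap C_1}\le m_1\pi(K)/\omega_1\le kR$, and
each other intersection has at most $4R/\omega_j$ elements.  Hence the number
$Z$ of distinct weights of such sets satisfies
\[
  Z\le(kR+1)(4R/\omega_j+1)^{k-1}=O_k\bigl(R^k\omega_j^{1-k}\bigr).
\]
If $W_{ZH}<R/m$, then Lemma~\ref{lem:doubling} gives $Z+1$ distinct such
weights $V_0<V_H<\cdots<V_{ZH}$, which is impossible.  So we may take $T=ZH$.
Lemma~\ref{lem:denominator} and \eqref{eq:D} give
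$H=O_k((1+m\,\omega_{j+1})\log^2n)$.
\end{proof}

It remains to place $j$ at a large gap in the sequence
$\omega_1,\ldots,\omega_{k+1}$.

\begin{proposition}[A heavy mergeable set]\label{prop:heavy}
Let $R=m^{1/k^k}$.  Some set $K\subseteq C$ with $\pi(K)\ge R/m$ is merged by a
product of blocks of total length $O_k(nm\log^2n)$.
\end{proposition}

\begin{proof}
Define $\beta_1=1$ and $\beta_{i+1}=R^k\beta_i^{k-1}$.  For $1\le i\le k$, the
exponent of $R$ in $\beta_{i+1}$ is
\[
  k\bigl(1+(k-1)+\cdots+(k-1)^{i-1}\bigr)
  \le k\bigl(1+(k-1)\bigr)^{k-1}=k^k.
\]
Thus $\beta_{i+1}\le m$.  Let $j\le k$ be the largest index with
$\omega_j\ge1/(k\beta_j)$; the index $1$ qualifies.  Then
$\omega_{j+1}\le1/\beta_{j+1}$, also when $j=k$.  Consequently,
\[
  R^k\omega_j^{1-k}(1+m\,\omega_{j+1})
  \le k^{k-1}\beta_{j+1}\Bigl(1+\frac m{\beta_{j+1}}\Bigr)
  \le2k^{k-1}m.
\]
Apply Proposition~\ref{prop:time}, and recall that a block has length less than
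$2n$.
\end{proof}

\section{Reset accounting and proof of the main theorem}\label{sec:reset}

We use the heavy set repeatedly.  In each round, we move a fixed fraction of
the surviving states into it and merge them.

\begin{lemma}[Filling a set]\label{lem:filling}
Under the assumptions of Section~\ref{sec:blocks}, let $S,K\subseteq C$.  There
is a word $v$ of length $O_k(nm)$ that maps $C$ into $C$ and sends at least
$\abs S\pi(K)/2$ states of $S$ into $K$.
\end{lemma}

\begin{proof}
Put $s=2k^2m$, and let $\Omega$ be the $k\times k$ matrix all of whose rows are
$\omega$.  By \eqref{eq:chain}, we can write $M=s^{-1}\Omega+(1-s^{-1})M'$ with
$M'$ stochastic.  We have $\Omega M'=M'\Omega=\Omega$, so, entrywise,
\[
  M^s=\bigl(1-(1-s^{-1})^s\bigr)\Omega+(1-s^{-1})^s(M')^s\ge\tfrac12\Omega.
\]
Let $v=a^Jb_1\cdots b_s$, where $J$ and the random blocks $b_i$ are
independent.  A fixed state of $C_i$ is sent into $K$ with probability
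$(M^sx(K))_i\ge\pi(K)/2$.  Some value of $v$ does at least as well as the
average, and its length is at most $n+2ns$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
\noindent\emph{Reduction to strong connectivity.}
Let $Q_0$ be the set of states reachable from the image of a reset word.  It is
closed under all letters, and every state of $Q$ can reach every state of
$Q_0$.  The restriction of $A$ to $Q_0$ is therefore strongly connected and
synchronizing.  Apply $a^\ell$, and then send the $m$ surviving states into
$Q_0$ one at a time.  This takes at most $\ell+m(n-1)\le2mn$ letters.
Restriction to $Q_0$ increases neither the number of states, nor the number of
clusters, nor the number of cycle states.  We may take $c_k$ nondecreasing in
$k$, so that the claimed bound is monotone in all three parameters.  It thus
suffices to treat a strongly connected automaton with exactly $k$ clusters.  If
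$m=1$, then $a^\ell$ is a reset word, so assume $m\ge2$.

\smallskip
\noindent\emph{Merging many states at once.}
Put $R=m^{1/k^k}$.  Let $K$ and its merging word $w_0$ be given by
Proposition~\ref{prop:heavy}.  Begin with $a^\ell$, whose image is $C$.  If the
current image $S\subseteq C$ has at least $4m/R$ elements, choose $v$ by
Lemma~\ref{lem:filling} and append $vw_0$.  The new image lies in $C$, and
\[
  \abs{S\cdot vw_0}\le\abs S-\frac{\abs SR}{2m}+1
  \le\abs S\Bigl(1-\frac R{4m}\Bigr).
\]
After $O((m/R)\log m)$ rounds, fewer than $4m/R$ states remain.  Each round
costs $O_k(nm\log^2n)$ letters.

\smallskip
\noindent\emph{Merging the remaining states.}
Merge the remaining states two at a time by Lemma~\ref{lem:pairs}, returning to
$C$ by $a^\ell$ after each merger.  The whole reset word has length at most
\[
  \ell+O_k\Bigl(\frac mR\log m\cdot nm\log^2n\Bigr)
      +\frac{4m}R(3kmn+\ell)
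  =O_k\bigl(n\,m^{2-1/k^k}\log^3n\bigr).\qedhere
\]
\end{proof}

\section{Gaussian averaging for transitive permutation letters}
\label{sec:gaussian}

Let $\Gamma\subseteq\Sigma$ be a set of $d$ permutation letters generating a
transitive group $G$, and let $n\ge2$.  The letters labelling a spanning tree
of the graph with edges $\{q,q\cdot a\}$, $a\in\Gamma$, already generate a
transitive group.  Discarding the others increases neither $d$ nor $\abs G$, so
we assume $d\le n$.  Since $G$ is finite, every $g\in G$ is represented by a
word over $\Gamma$.  Let $\abs g$ be the least length of such a word.  Put
\[
  L=460\,n\sqrt{d\log n\log\abs G}.
\]

The next lemma replaces the averaging identity for one cycle.

\begin{lemma}[Gaussian averaging]\label{lem:gaussian}
For every row $x$ with $x\one=0$, there is a random element $g\in G$ such that
$\abs g\le L$ always and
\[
  \norm{\E\,xP_g}\le\tfrac34\norm x.
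\]
\end{lemma}

\begin{proof}
We may assume $\norm x=1$.  Put
\[
  s=10\sqrt{\log n},\qquad \lambda=\frac1{4sn\sqrt d}\le1.
\]
For a row $\xi\in\mathbb R^n$, define
\[
  F(\xi)=\max_{g\in G}\bigl(\langle\xi,xP_g\rangle-\lambda\abs g\bigr),
\]
and let $g(\xi)$ be the first maximizer in a fixed ordering of $G$.  The
function $F$ is $1$-Lipschitz, and its gradient is $xP_{g(\xi)}$ outside
finitely many hyperplanes.  Now let $\xi$ be a standard Gaussian vector.
Gaussian integration by parts gives
\begin{equation}\label{eq:steiner}
  y:=\E\,xP_{g(\xi)}=\E\bigl[F(\xi)\,\xi\bigr].
\end{equation}

\smallskip
\noindent\emph{The maximizer is short.}
The expected maximum of $\abs G$ standard normal variables is at most
$\sqrt{2\log\abs G}$.  Moreover, $\E F(\xi)\ge\E\langle\xi,x\rangle=0$.  Hence
\begin{equation}\label{eq:mean-length}
  \lambda\,\E\abs{g(\xi)}
  =\E\langle\xi,xP_{g(\xi)}\rangle-\E F(\xi)\le\sqrt{2\log\abs G}.
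\end{equation}
Since $320\sqrt2<460$, this gives $\E\abs{g(\xi)}\le L/8$.

\smallskip
\noindent\emph{The mean is almost invariant.}
Fix $a\in\Gamma$.  The matrix $P_a$ is orthogonal.  Testing $g(\xi)a$ in the
maximum defining $F(\xi P_a)$ therefore shows that
\[
  \Delta:=F(\xi P_a)-F(\xi)+\lambda\ge0.
\]
The vector $\xi P_a$ is again standard Gaussian, so $\E\Delta=\lambda$.
Applying \eqref{eq:steiner} to both $\xi$ and $\xi P_a$, and using $\E\xi=0$, we
obtain
\[
  y-yP_a=\E\bigl[\Delta\,\xi P_a\bigr].
\]
The Lipschitz property gives $\Delta\le2\norm\xi+1$, and thus
$(\E\Delta^2)^{1/2}\le3\sqrt n$.  Let $e$ be a unit vector, and put
$\zeta=\langle\xi P_a,e\rangle$.  This is a standard normal variable.  Splitting
according to whether $\zeta\le s$, and applying H\"older's inequality to the
other part, gives
\begin{align*}
  \langle y-yP_a,e\rangle=\E[\Delta\zeta]
  &\le s\,\E\Delta+(\E\Delta^2)^{1/2}(\E\zeta^4)^{1/4}\Pr(\zeta>s)^{1/4}\\
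  &\le s\lambda+4\sqrt n\exp(-s^2/8)
   =s\lambda+4n^{-12}\le2s\lambda.
\end{align*}
The last inequality uses $d\le n$ and $n\ge2$.  Since $e$ was arbitrary,
\begin{equation}\label{eq:almost-invariant}
  \norm{y-yP_a}\le\frac1{2n\sqrt d}\qquad(a\in\Gamma).
\end{equation}

\smallskip
\noindent\emph{The mean is small.}
Join a state where $y$ is largest to one where it is smallest by a simple path
with edges $q\to q\cdot a$, $a\in\Gamma$.  The difference $y_{q\cdot a}-y_q$ is
the coordinate of $y-yP_a$ at $q\cdot a$.  The entries of $y$ sum to zero, so
the Cauchy--Schwarz inequality along the path and
\eqref{eq:almost-invariant} give
\[
  \norm y^2\le n\Bigl(\max_qy_q-\min_qy_q\Bigr)^2
  \le n^2\sum_{a\in\Gamma}\norm{y-yP_a}^2\le\frac14.
\]

Finally, let $g=g(\xi)$ if $\abs{g(\xi)}\le L$, and let $g$ be the identity
otherwise.  By \eqref{eq:mean-length}, the second case has probability at most
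$1/8$.  Hence $\norm{\E\,xP_g}\le\norm y+2/8\le3/4$.
\end{proof}

Approximate averaging does not by itself force a positive pairing.  For integer
vectors it does, once the error is polynomially small.

\begin{lemma}[Positive pairing]\label{lem:positive}
Let $v$ be an integer row with $v\one=0$ and $\norm v\le2n$.  Let $S\subseteq Q$
satisfy $v[S]^\tr\ne0$.  Then $vP_h[S]^\tr>0$ for some $h\in G$ with
$\abs h=O(L\log n)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:gaussian} to $v$, then to the resulting mean, and so on,
choosing the successive group elements independently.  After $O(\log n)$ steps,
their product $g$ satisfies
\[
  \abs g=O(L\log n)\quad\text{always},\qquad \norm{\E\,vP_g}<n^{-3/2}.
\]
Let $U$ be the span of the columns $P_h[S]^\tr$, $h\in G$.  By
Lemma~\ref{lem:chain}, it has a basis $P_{h_1}[S]^\tr,\ldots,P_{h_r}[S]^\tr$
with $r\le n$ and $\abs{h_i}\le n-1$.

Suppose that $vP_{gh_i}[S]^\tr\le0$ for every possible value of $g$ and every
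$i$.  Then $\sum_ivP_{gh_i}[S]^\tr$ is a nonpositive integer.  Its expectation
has absolute value at most $r\sqrt n\,\norm{\E\,vP_g}<1$.  For some value of
$g$, the sum must therefore be zero, and so must each of its terms.  For this
$g$, the row $vP_g$ annihilates $U$.  But $P_{g^{-1}}[S]^\tr$ lies in $U$, which
gives $v[S]^\tr=0$, a contradiction.  Hence some $h=gh_i$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Let $S$ be a nonempty proper subset of $Q$, and put
$\gamma=[S]^\tr-(\abs S/n)\one$.  Then
\[
  [Q]P_w\gamma=\abs{Sw^{-1}}-\abs S.
\]
This number is nonzero when $w$ is a reset word.  By Lemma~\ref{lem:chain}, it
is nonzero for some $w$ of length at most $n-1$.  The row $v=[Q]P_w-[Q]$ then
satisfies the hypotheses of Lemma~\ref{lem:positive}.  For the element $h$
provided by that lemma, $[Q]P_h=[Q]$ gives
\[
  \abs{S(wh)^{-1}}-\abs S=vP_h[S]^\tr>0.
\]
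Thus every nonempty proper subset has a larger preimage under a word of length
$O(L\log n)$.  Starting from a singleton and prepending at most $n-1$ such
words, we obtain a reset word of length $O(nL\log n)$.  This is the first bound.
The second follows from $\log\abs G\le n\log n$.
\end{proof}

\section{Remarks on the two mechanisms}\label{sec:remarks}

The exponent in Theorem~\ref{thm:clusters} reflects two separate losses.

First, the factor $R^k$ in Proposition~\ref{prop:time} allows the best weight to
pass through every value attainable by a small set.  With one cycle, the
weights are multiples of $1/m$, and the theorem gives $O(nm)$ up to
logarithms.  This matches the order of the bound $(m-1)(n-1)+m\ell$
of~\cite{ZhuCluster}.  With two cycles, a block may remove many states from one
cycle and add many in the other while hardly changing the weight.  We have not
been able to rule out that this happens at every step.

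Second, the light cycles force us to search for a gap among the $\omega_i$.  If
all $\omega_i$ are bounded below by a positive constant, we may instead take
$j=k$ and $R=m^{1/k}$ in Proposition~\ref{prop:time}.  The accounting of
Section~\ref{sec:reset} then gives $O(n\,m^{2-1/k}\log^3n)$, with a constant
depending on $k$ and on that lower bound.

In Theorem~\ref{thm:transitive}, the loss for fixed $d$ is the factor
$\sqrt{\log\abs G}$ in \eqref{eq:mean-length}, apart from logarithms.  We do not
know whether words of length about $n^{3/2}$ are ever needed in
Lemma~\ref{lem:gaussian} when $d$ is bounded.

\section{Sharpness of the averaging estimate}\label{sec:sharpness}

We make no claim that either reset bound is sharp; the \v{C}ern\'y conjecture
predicts otherwise.  The length in Lemma~\ref{lem:gaussian}, however, is optimal
up to a factor $O(\log n)$ at both ends of its range.

\begin{proposition}\label{prop:sharp}
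Let $n$ be even and $Q=\{1,\ldots,n\}$.  Let $x$ equal $1$ on the first half of
$Q$ and $-1$ on the second half.  Suppose that a random word $g$ over $\Gamma$
satisfies $\norm{\E\,xP_g}\le\frac34\norm x$.
\begin{enumerate}
\item If $\Gamma$ consists of the cycle $(1\,2\,\cdots\,n)$, then some value of
$g$ has length at least $n/16$.  Here $L=O(n\log n)$.
\item If $\Gamma$ consists of the $n-1$ adjacent transpositions, then some value
of $g$ has length at least $n^2/256$.  Here $L=O(n^2\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $g$ sends exactly $r$ states from the first half to the second, then
$\langle xP_g,x\rangle=n-4r$.  The hypothesis gives
$\E\langle xP_g,x\rangle\le3n/4$, so $r\ge n/16$ for some value of $g$.  In the
first case, each letter changes $r$ by at most one.  In the second case, $r$
states cross in each direction, which creates at least $r^2$ inversions.  Each
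letter changes the number of inversions by one.
\end{proof}

\end{document}
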